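\documentclass[11pt,oneside]{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\pr}{pr}
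\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Sections of Stiefel varieties]{Sections of Stiefel varieties and the structure group of the universal stably free module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $V_r(\A^n)=\GL_n/\GL_{n-r}$. We answer Raynaud's question on sections of $V_{r+\ell}(\A^n)\to V_r(\A^n)$ for all $r\ge2$ and $\ell\ge1$, over every nonzero commutative ring: a section exists exactly when $r=n-1$. More generally, over any field and for $2\le m\le n-2$, the structure group of $\SL_n\to\SL_n/\SL_m$ cannot be reduced to any proper smooth connected subgroup. In particular, the corresponding universal stably free module is indecomposable. In characteristic zero every proper closed subgroup is excluded, whereas in positive characteristic there is always a reduction to a finite subgroup scheme.
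\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a nonzero commutative ring, and let $V_r(\A^n)=\GL_n/\GL_{n-r}$ be the Stiefel scheme over $k$. Put $m=n-r$. The coordinate ring $R$ of $V_r(\A^n)$ carries the universal module $P_{n,m}$ equipped with an isomorphism $P_{n,m}\oplus R^r\cong R^n$. Raynaud \cite{Raynaud} asked when the projection
\[
V_{r+\ell}(\A^n)\longrightarrow V_r(\A^n)
\]
has a section, or equivalently when $P_{n,m}$ has a free summand of rank $\ell$.

For $r=1$, Raynaud found necessary divisibility conditions on $n$, and Gant and Williams \cite{GW1,GW2} proved converses in characteristic zero. For $r\ge2$, the corresponding question for complex Stiefel manifolds was answered by Suter \cite{Suter}, and his theorem gives the algebraic answer in characteristic zero. Over an arbitrary field, Gant \cite{Gant} proved that for $r\ge2$ there is no section if $\ell\ge2$, or if $\ell=1$ and $n-r\not\equiv1\pmod{24}$. He expected the same to hold for $\ell=1$ and $n-r=25,49,73,\dots$, and left these cases open in positive characteristic. Our first result confirms this.

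\begin{IntroTheorem}\label{thm:A}
Let $k$ be a nonzero commutative ring, and let $r\ge2$, $\ell\ge1$ and $r+\ell\le n$. The projection $V_{r+\ell}(\A^n)\to V_r(\A^n)$ has a section over $k$ if and only if $r=n-1$.
\end{IntroTheorem}

For $m\ge2$, Theorem \ref{thm:A} says that the $\SL_m$-torsor $\SL_n\to\SL_n/\SL_m$ does not reduce to $\SL_{m-1}$. Our main theorem replaces $\SL_{m-1}$ by a general subgroup.

\begin{IntroTheorem}\label{thm:B}
Let $k$ be a field and $2\le m\le n-2$. Let $H\subsetneq\SL_m$ be a closed subgroup scheme whose number of geometric connected components is invertible in $k$. If $k$ has characteristic $2$ and $m\equiv1\pmod 3$, suppose also that $H$ is smooth. Then
\[
\SL_n/H\longrightarrow\SL_n/\SL_m
\]
has no section over $k$.
\end{IntroTheorem}

This covers every proper smooth connected subgroup over every field, and every proper closed subgroup in characteristic zero. For modules, we obtain the following.

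\begin{IntroTheorem}\label{thm:C}
Let $k$ be a nonzero commutative ring with connected spectrum, and let $2\le m\le n-2$. The stably free module $P_{n,m}$ is indecomposable. It is isomorphic to its dual if and only if $m=2$.
\end{IntroTheorem}

One might hope that Theorem \ref{thm:B} holds with no hypothesis on $H$. This is false in every positive characteristic.

\begin{IntroTheorem}\label{thm:D}
Let $k$ be a field of positive characteristic and $2\le m<n$. There is a finite subgroup scheme $H\subset\SL_m$ such that $\SL_n/H\to\SL_n/\SL_m$ has a section.
\end{IntroTheorem}

We do not classify the reductions to subgroups whose number of components is divisible by the characteristic. Nor do we decide whether the smoothness assumption in characteristic $2$ is necessary.

The proofs use two obstructions in algebraic $K$-theory. For the first, we regard a section of $V_3(\A^n)\to V_2(\A^n)$ as a cross product and insert it into Zorn's formula for multiplying split octonions. This yields a multiplication on $\A^{n+1}\smallsetminus0$ up to homotopy, to which the argument of Adams and Atiyah \cite{AA} applies in every characteristic. In topology, the passage from cross products to multiplications on spheres goes back to Eckmann \cite{Eckmann}, and we claim no novelty for the topological counterpart of this step.

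The second obstruction is a version for torsors of the $e$-invariant of Adams \cite{Adams}. We compute it with the reflection map of Williams \cite{Williams}. The numbers in \eqref{eq:pr1} and \eqref{eq:pr2} below already occur in \cite[Section 7]{Gant}, which follows \cite[Satz 1]{Suter}. Here they obstruct reductions to all groups whose Weyl group has invariants of small degree. We do not use the connectivity estimates or the stable splitting of \cite{Gant}.

Reductions of the topological bundles $\mathrm{SU}(n)\to S^{2n-1}$, which correspond to $r=1$, were studied by Leonard \cite{Leonard} and by \v Cadek and Crabb \cite{CC}. Their results and Suter's are the closest predecessors of the characteristic zero case of Theorem \ref{thm:B}. Earlier examples of stably free modules that are not self-dual are in \cite{Swan}.

\subsection{Overview}
Sections \ref{sec:setup} and \ref{sec:stiefel} collect preliminaries. The two obstructions are developed in Sections \ref{sec:hopf} and \ref{sec:e}. Section \ref{sec:main} contains the proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}, and Appendix \ref{sec:finite} that of Theorem \ref{thm:D}.

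\section{Setup}\label{sec:setup}

Unless stated otherwise, $k$ is now an algebraically closed field. The letter $q$ denotes a power of its characteristic, possibly $1$; in characteristic zero, $q=1$. For a matrix $A$, we write $A^{(q)}$ for the matrix of $q$th powers of its entries. This defines a homomorphism $\Fr_q\colon\GL_m\to\GL_m$.

\subsection{Algebraic $K$-theory}
A \emph{space} is a simplicial presheaf on smooth $k$-schemes. The space $\Z\times\Gr$ represents algebraic $K$-theory in the $\A^1$-homotopy category \cite{MV}, and so defines groups $K_i(\cY)$ for all spaces $\cY$. Given $\cX\to\cY$, we write $K_i(\cY,\cX)$ for the reduced $K$-groups of the homotopy cofibre of $\cX_+\to\cY_+$. These have the usual relative products and long exact sequences, which continue to negative degrees by means of the $K$-theory spectrum.

By Riou \cite[Section 2]{Riou}, $\Z\times\Gr$ is a special $\lambda$-ring in the $\A^1$-homotopy category, inducing the usual structure on $K_0$ of smooth schemes. In nonnegative degrees, the groups above therefore have natural Adams operations $\psi^j$. These commute with each other and with products, and $\psi^2x\equiv x^2\pmod 2$ on $K_0(\cY,\cX)$. We use three standard facts.

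\begin{enumerate}
\item[(K1)] The product $xy$ in $K_0(\cY,\cX)$ depends only on $y$ and the image of $x$ in $K_0(\cY)$. Indeed, the diagonal of the cofibre $C$ factors through $\cY_+\wedge C$.
\item[(K2)] We have $K_i(\A^N,\A^N\smallsetminus0)=K_i(k)\,b_N$, where $b_N$ is the class of the origin. It is the $N$th external power of $b_1$, and $\psi^jb_N=j^Nb_N$. The map $x\mapsto x^{(q)}$ multiplies $b_N$ by $q^N$.
\item[(K3)] If $Y$ is smooth and $\lambda$ is the coordinate on $\Gm$, then $K_1(Y\times\Gm)=K_1(Y)\oplus\{\lambda\}K_0(Y)$. The projection $\partial$ onto $K_0(Y)$ satisfies $\partial\psi^j=j\psi^j\partial$, since $\psi^j\{\lambda\}=j\{\lambda\}$.
\end{enumerate}

\subsection{Representation rings}
For a smooth affine group $H$, let $R(H)$ be its representation ring, $I(H)$ the augmentation ideal, and
\[
Q(H)=I(H)/I(H)^2.
\]
Let $\cB H$ be the space given by the groupoids of \'etale $H$-torsors. A representation $W$ gives a map $\cB H\to\cB\GL(W)\to\Z\times\Gr$, and this defines a natural homomorphism of $\lambda$-rings $R(H)\to K_0(\cB H)$. To see this, note that scaling an extension gives an $\A^1$-homotopy to the split extension. The identities for sums, tensor products and exterior powers can be checked for products of general linear groups, where $K_0(\cB H)$ is the limit of the groups $K_0$ of products of Grassmannians \cite[Section 1.2]{Riou}.

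Call $H$ \emph{admissible} if it is a product of general linear groups or a simply connected semisimple group. Let $d(H)$ be the largest degree of a basic polynomial invariant of its Weyl group, over $\Q$. Thus $d(\GL_a)=a$. For a simple group, $d$ is the Coxeter number, and for a product it is the maximum over the factors.

\begin{lemma}\label{lem:weights}
If $H$ is admissible, then $R(H)$ is a polynomial ring over $\Z$ with some of its variables inverted. The group $Q(H)$ is free abelian of finite rank, and the eigenvalues of $\psi^2$ on it have the form $2^i$ with $1\le i\le d(H)$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus. Characters identify $R(H)$ with the Weyl invariants in $\Z[X^*(T)]$, in any characteristic \cite{Serre}. This ring is polynomial on the fundamental characters, with determinants inverted for general linear groups. Hence $Q(H)$ is free of finite rank. The substitution $e^\chi\mapsto\exp(\chi)$ identifies the completion of $R(H)\otimes\Q$ at its augmentation ideal with the invariants in the completed symmetric algebra of $X^*(T)\otimes\Q$. This is the power series ring on the basic invariants, and $\psi^2$ acts by $2^i$ in degree $i$.
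\end{proof}

\section{Stiefel varieties}\label{sec:stiefel}

Let $m=n-r\ge2$. We use the model
\[
V_r(\A^n)=\{(A,B)\in\Mat_{r\times n}\times\Mat_{r\times n}\mid AB^T=I_r\}.
\]
The group $\GL_n$ acts transitively by $g(A,B)=(Ag^T,Bg^{-1})$, and $\GL_m$ is the stabilizer of the point $A=B=[\,0\ \ I_r\,]$. We obtain a $\GL_m$-torsor $\pi\colon\GL_n\to V_r(\A^n)$, which is induced from the $\SL_m$-torsor $\SL_n\to\SL_n/\SL_m=V_r(\A^n)$. The associated vector bundle is $P_{n,m}=\ker B$, and $\cO^n=\ker B\oplus\im A^T$. We identify vector bundles with their frame torsors.

For $r\ge2$, these torsors restrict along $\SL_{m+2}/\SL_m\subset\SL_n/\SL_m$ to the corresponding torsors for $r=2$. This will reduce our theorems to that case. Until the end of Section \ref{sec:e}, we put
\[
n=m+2\ge4,\qquad X=V_2(\A^n),\qquad P=P_{n,m}.
\]
Let $P^{(q)}$ be the bundle induced from $P$ along $\Fr_q$. It is the Frobenius pullback of $P$, so
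\begin{equation}\label{eq:twist}
\cO^n=P^{(q)}\oplus\im\,(A^{(q)})^T.
\end{equation}

\begin{lemma}\label{lem:X}
We have $K_0(X)=\Z$ and $\Pic(X)=0$. If $\Gamma$ is a finite group of order invertible in $k$, then every $\Gamma$-torsor on $X$ is trivial. If $\Gamma$ is also abelian, then $H^2_{\mathrm{et}}(X,\Gamma)=0$.
\end{lemma}

\begin{proof}
The map $(A,B)\mapsto A$ makes $X$ a bundle of affine spaces over the open set $U\subset\Mat_{2\times n}$ of matrices of rank $2$. The complement of $U$ has codimension $n-1\ge3$. All the assertions hold for an affine space. They pass to $U$ by localization and purity, and then to $X$ by homotopy invariance. For homotopy invariance with coefficients in $\Gamma$, see \cite[Expos\'e XV, Section 2]{SGA4}.
\end{proof}

\section{Cross products and the Hopf invariant}\label{sec:hopf}

Put $N=n+1$ and $S=\A^N\smallsetminus0$. Consider the quadric
\[
Y=\{(a,x,a',x')\in\A^1\times\A^n\times\A^1\times\A^n\mid aa'-x\cdot x'=1\}
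\]
with basepoint $o=(1,0,1,0)$. The projection $Y\to S$ onto $(a,x)$ is a bundle of affine spaces, hence an $\A^1$-equivalence.

\begin{lemma}\label{lem:zorn}
If $P^{(q)}$ has a nowhere vanishing section, then there is a morphism $\mu\colon Y\times Y\to S$ such that $\mu(-,o)$ and $\mu(o,-)$ are both the map $(a,x,a',x')\mapsto(a^q,x^{(q)})$.
\end{lemma}

\begin{proof}
By \eqref{eq:twist}, the section is a morphism $w_0\colon X\to\A^n$ whose value at $(A,B)$ never lies in the row space of $A^{(q)}$. For an arbitrary pair $(A,B)$ of $2\times n$ matrices, put $\Delta=\det(AB^T)$. For large $c$, the expression
\[
w(A,B)=\Delta^c\,w_0\bigl((AB^T)^{-1}A,\,B\bigr)
\]
is polynomial in $(A,B)$ and divisible by $\Delta$. Thus $w=0$ where $\Delta=0$, and $w$ lies outside the row space of $A^{(q)}$ where $\Delta\ne0$.

Given points $(a,x,a',x')$ and $(b,y,b',y')$ of $Y$, let $A$ have rows $x,y$ and let $B$ have rows $x',y'$. Define
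\[
\mu=\Bigl((ab+x\cdot y')^q,\ \ (ay+b'x)^{(q)}+w(A,B)\Bigr).
\]
Where $\Delta\ne0$, the second component is nonzero, because $(ay+b'x)^{(q)}$ lies in the row space of $A^{(q)}$. For the remaining points, expand to obtain
\begin{multline*}
(ab+x\cdot y')(a'b'+x'\cdot y)-(ay+b'x)\cdot(a'y'+bx')\\
=(aa'-x\cdot x')(bb'-y\cdot y')-\Delta=1-\Delta.
\end{multline*}
Where $\Delta=0$, this shows that $(ab+x\cdot y',\,ay+b'x)\ne0$, and $w=0$ there. So $\mu$ takes values in $S$. If either argument is $o$, then $\Delta=0$, and the stated formula follows.
\end{proof}

\begin{proposition}\label{prop:hopf}
If $q$ is odd, then $P^{(q)}$ has no nowhere vanishing section. In particular, $P$ has none in any characteristic.
\end{proposition}

\begin{proof}
Suppose otherwise, and take $\mu$ as in Lemma \ref{lem:zorn}. We follow \cite{AA}. Let $D$ be the simplicial cone on $Y$, and write the unreduced suspension of $S$ as a union of two cones, $\Sigma S=D_+\cup_S D_-$. The map $\mu$ extends along the cone coordinates to maps $D\times Y\to D_+$ and $Y\times D\to D_-$. Together they form the Hopf construction
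\[
h\colon(D\times Y)\cup(Y\times D)\longrightarrow\Sigma S.
\]
Let $C=\Sigma S\cup_h(D\times D)$, and let $\Phi\colon D\times D\to C$ be the natural map. Then $C/\Sigma S=(D/Y)\wedge(D/Y)$. Both $D/Y$ and $\Sigma S$ are $\A^1$-equivalent to $\A^N/S$. By (K2), the sequence of the pair $(C,\Sigma S)$ is
\[
k^\times\longrightarrow\Z\, b_{2N}\longrightarrow\tilde K_0(C)\longrightarrow\Z\, b_N\longrightarrow K_{-1}(k)=0.
\]
The first map vanishes since $k^\times$ is divisible. So $\tilde K_0(C)$ has a basis $\xi,\eta$, where $\xi$ lifts $b_N$ and $\eta$ is the image of $b_{2N}$.

As $D_\pm$ are contractible, $\xi$ lifts to classes $\xi_\pm\in K_0(C,D_\pm)$. Their product in $K_0(C,\Sigma S)$ maps to $\xi^2$. The class
\[
\Phi^*\xi_+\in K_0(D\times D,D\times Y)\cong K_0(D,Y)
\]
is determined by its restriction to $\{o\}\times D$, where $\Phi$ is the cone on $\mu(o,-)$. By (K2) it is $\pm q^Nb_N$, pulled back from the second factor. Likewise $\Phi^*\xi_-$ is $\pm q^Nb_N$, pulled back from the first. Hence $\xi^2=\pm q^{2N}\eta$.

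Write $\psi^2\xi=2^N\xi+\alpha\eta$ and $\psi^3\xi=3^N\xi+\beta\eta$. Since $q$ is odd and $\psi^2\xi\equiv\xi^2\pmod2$, the integer $\alpha$ is odd. The relations $\psi^2\psi^3=\psi^3\psi^2$ and $\psi^j\eta=j^{2N}\eta$ give
\[
3^N(3^N-1)\,\alpha=2^N(2^N-1)\,\beta .
\]
So $2^N$ divides $3^N-1$. The $2$-adic valuation of $3^N-1$ is $1$ for odd $N$ and $v_2(N)+2$ for even $N$. It follows that $N\in\{1,2,4\}$, whereas $N=n+1\ge5$.
\end{proof}

\section{An $e$-invariant for torsors}\label{sec:e}

\subsection{The reflection map}
Let $\Pi_n$ be the variety of idempotent $n\times n$ matrices of rank one. It is a bundle of affine spaces over $\mathbb P^{n-1}$. If $z$ is the class of the image of the universal idempotent, then
\[
K_0(\Pi_n)=\Lambda_n:=\Z[u]/(u^n),\qquad u=z-1.
\]
We equip $\Lambda_n$ with the operators $\Psi^j=j\psi^j$. Put $t=\log z\in\Lambda_n\otimes\Q$, so that $\Psi^jt^i=j^{i+1}t^i$. Let $J=(u^m)\subset\Lambda_n$. Then $J_\Q=J\otimes\Q$ has basis $t^m,t^{m+1}$. The projection
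\[
\pr\colon\Lambda_n\otimes\Q\longrightarrow J_\Q
\]
that kills $1,t,\dots,t^{m-1}$ commutes with all $\Psi^j$.

Following \cite{Williams}, define
\[
f\colon\Pi_n\times\Gm\to\GL_n,\qquad f(\epsilon,\lambda)=1+(\lambda-1)\epsilon .
\]
A representation $W$ of $\GL_n$, evaluated on the universal matrix, gives a class $\beta(W)\in K_1(\GL_n)$. Put $\delta=\partial f^*\beta\colon R(\GL_n)\to\Lambda_n$, with $\partial$ as in (K3). Let $\tau$ be the standard representation, and put $\gamma^i=\gamma^i(\tau-n)$.

\begin{lemma}\label{lem:delta}
The map $\delta$ induces an isomorphism $Q(\GL_n)\cong\Lambda_n$ which takes $\psi^j$ to $\Psi^j$. We have
\[
\delta(\gamma^i)=z(-u)^{i-1},\qquad\delta(\tau-\tau^\vee)=z+z^{-1}.
\]
The same holds for $\GL_m$, and the restriction $Q(\GL_n)\to Q(\GL_m)$ corresponds to reduction modulo $J$.
\end{lemma}

\begin{proof}
Through $f$, the group $\Gm$ acts on the trivial bundle $W\otimes\cO_{\Pi_n}$. If $W_a$ is the summand of weight $a$, then $\delta(W)=\sum_a a[W_a]$. Thus $\delta$ is the derivative at $\lambda=1$ of the homomorphism of $\lambda$-rings
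\[
R(\GL_n)\to\Lambda_n[\lambda^{\pm1}],\qquad W\mapsto\textstyle\sum_a[W_a]\lambda^a,
\]
whose value at $\lambda=1$ is the dimension. It follows that $\delta$ kills $I(\GL_n)^2$ and that $\delta\psi^j=\Psi^j\delta$.

This homomorphism sends $\tau-n$ to $z\lambda-z$. It therefore sends $\tau^\vee-n$ to $z^{-1}\lambda^{-1}-z^{-1}$, and it sends $\sum_i\gamma^is^i$ to $(1+(z\lambda-1)s)/(1+us)$. Differentiation gives the two formulas. The basis $\gamma^1,\dots,\gamma^n$ of $Q(\GL_n)$ is thus mapped to a basis of $\Lambda_n$. Finally, $\gamma^i$ restricts to the corresponding element of $R(\GL_m)$ if $i\le m$, and to $0$ if $i>m$.
\end{proof}

Put $M=K_1(X)/k^\times$. The map $\pi f$ is constant on $\Pi_m\times\Gm$, so $\partial f^*\pi^*$ takes values in $\ker(\Lambda_n\to\Lambda_m)=J$. By (K3), we obtain a homomorphism
\[
\kappa=\partial f^*\pi^*\colon M\longrightarrow J,\qquad\kappa\psi^2=\Psi^2\kappa .
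\]

\subsection{The construction}
Let $H$ be admissible with $d(H)\le m$. Let $E$ be an $H$-torsor on $X$, regarded as a map $X\to\cB H$.

\begin{lemma}\label{lem:K1}
The image of $K_1(\cB H)\to K_1(X)$ is $k^\times$.
\end{lemma}

\begin{proof}
The image contains the constants $k^\times$. For the converse, choose a maximal torus $T$ and a Borel subgroup $B_H\supset T$. The composite $E/T\to X\to\cB H$ factors through $\cB T$. Since $E/T$ is affine, its line bundles are globally generated, so $E/T\to\cB T$ factors through a product of projective spaces. The group $K_1$ of such a product is $k^\times\cdot K_0$.

Let $g\colon E/B_H\to X$ be the flag bundle. The fibres of $E/T\to E/B_H$ are affine spaces, so this map is an isomorphism on $K$-theory. If $v\in K_1(X)$ comes from $\cB H$, we conclude that $g^*v\in k^\times\cdot K_0(E/B_H)$. The class $g_*1\in K_0(X)=\Z$ equals $\chi(H/B_H,\cO)=1$. By the projection formula, $v=g_*g^*v$ lies in $k^\times\cdot K_0(X)=k^\times$.
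\end{proof}

Define
\[
\cA_E=K_0(\cB H,X)\times_{K_0(\cB H)}I(H).
\]
This is a nonunital commutative ring with Adams operations. Since $K_0(X)=\Z$, every element of $I(H)$ vanishes in $K_0(X)$. Lemma \ref{lem:K1} now gives an exact sequence
\[
0\to M\to\cA_E\to I(H)\to0,
\]
and $M\cdot\cA_E=0$ by (K1). Thus $\Z\oplus\cA_E\to R(H)$ is a square-zero extension. By Lemma \ref{lem:weights} it splits as a map of rings, since we may lift the variables and any lift of a unit is a unit. It follows that $M\cap\cA_E^2=0$. We obtain an exact sequence, compatible with $\psi^2$,
\begin{equation}\label{eq:ext}
0\to M\to\cA_E/\cA_E^2\to Q(H)\to0 .
\end{equation}

\begin{lemma}\label{lem:theta}
There is a unique homomorphism $\theta_E\colon\cA_E/\cA_E^2\to J_\Q$ that extends $\kappa$ and satisfies $\theta_E\psi^2=\Psi^2\theta_E$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $\psi^2$ on $Q(H)$. By \eqref{eq:ext}, the operator $\chi(\psi^2)$ maps $\cA_E/\cA_E^2$ into $M$. The eigenvalues of $\Psi^2$ on $J_\Q$ are $2^{m+1}$ and $2^{m+2}$, which are not roots of $\chi$ because $d(H)\le m$. So $\chi(\Psi^2)$ is invertible on $J_\Q$. The map $\chi(\Psi^2)^{-1}\circ\kappa\circ\chi(\psi^2)$ has the required properties, and any map with these properties equals it.
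\end{proof}

Since $\kappa(M)\subset J$, the map $\theta_E$ induces a homomorphism
\[
e_E\colon Q(H)\longrightarrow J_\Q/J,
\]
which depends only on the isomorphism class of $E$. Suppose that $\rho\colon H\to H'$ is a homomorphism, where $H'$ is also admissible and $d(H')\le m$. It induces a map $\cA_{\rho_*E}\to\cA_E$ which is the identity on $M$. By the uniqueness in Lemma \ref{lem:theta},
\begin{equation}\label{eq:natural}
e_{\rho_*E}=e_E\circ\rho^* .
\end{equation}

We now identify $Q(\GL_n)$ with $\Lambda_n$ and $Q(\GL_m)$ with $\Lambda_m$ by Lemma \ref{lem:delta}. We write $\bar x\in\Lambda_m$ for the image of $x\in\Lambda_n$.

\begin{proposition}\label{prop:eP}
For all $x\in\Lambda_n$, we have $e_P(\bar x)=\pm\pr(x)$ in $J_\Q/J$, with a sign independent of $x$.
\end{proposition}

\begin{proof}
The tautological trivializations of $\pi^*P$ and of $P\oplus\cO^2$ give maps of pairs
\[
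(*,\GL_n)\longrightarrow(\cB\GL_m,X)\longrightarrow(\cB\GL_n,*).
\]
The second induces a ring homomorphism $\sigma\colon I(\GL_n)\to\cA_P$ which commutes with $\psi^2$ and lifts the restriction to $\GL_m$. It suffices to show that $\theta_P\sigma=\pm\pr$ on $Q(\GL_n)=\Lambda_n$. Both maps commute with $\Psi^2$, so rationally both kill $1,t,\dots,t^{m-1}$. We therefore need only compare them on the elements $\gamma^i$ with $i>m$, which span $J$.

These elements vanish in $R(\GL_m)$, so $\sigma(\gamma^i)\in M$. On $M$, the first map of pairs induces
\[
\pi^*\colon M\to K_1(\GL_n)/k^\times=K_0(*,\GL_n).
\]
The two trivializations of $\pi^*P\oplus\cO^2$ differ by the universal matrix. Hence the composite map of pairs is the loop in $\cB\GL_n$ given by this matrix, and it induces $\pm\beta$ on $I(\GL_n)$. We conclude that
\[
\theta_P\sigma(\gamma^i)=\partial f^*\pi^*\sigma(\gamma^i)=\pm\,\partial f^*\beta(\gamma^i)=\pm\,\delta(\gamma^i).\qedhere
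\]
\end{proof}

\subsection{The obstructions}

\begin{proposition}\label{prop:obstruct}
The following hold for every $q$.
\begin{enumerate}
\item If $m\ge3$, then $P^{(q)}$ is not isomorphic to its dual.
\item Suppose that $P^{(q)}\cong\rho_*E$, where $E$ is a torsor under an admissible group $H$ and $\rho\colon H\to\GL_m$ is a homomorphism. Then $d(H)\ge m-1$.
\item If in (2) we have $d(H)=m-1$ and $q$ is even, then $m\equiv1\pmod3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The homomorphism $\Fr_q$ induces $\psi^q$ on $R(\GL_m)$, as one sees on characters. By \eqref{eq:natural} and Proposition \ref{prop:eP}, $e_{P^{(q)}}(\bar x)=\pm\Psi^q\pr(x)$. The determinant of $\Psi^q$ on $J$ is a power of $q$. Therefore
\begin{equation}\label{eq:integral}
e_{P^{(q)}}(\bar x)=0\quad\Longrightarrow\quad\pr(x)\in\Z[1/q]\,u^m\oplus\Z[1/q]\,u^{m+1}.
\end{equation}
At least one of the primes $2$ and $3$ does not divide $q$.

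If $P^{(q)}$ is self-dual, then \eqref{eq:natural}, applied to the inverse transpose, shows that $e_{P^{(q)}}$ kills $\tau-\tau^\vee$. So \eqref{eq:integral} applies to $x=z+z^{-1}=e^t+e^{-t}$. Let $j$ be the even member of $\{m,m+1\}$. Then $\pr(x)=2t^j/j!$, whose coefficient of $u^j$ is $2/j!$. For $m\ge3$ we have $j\ge4$, and the denominator of $2/j!$ is divisible by both $2$ and $3$. This proves (1).

For (2) and (3), we use
\[
u^j=(e^t-1)^j=t^j\Bigl(1+\frac j2\,t+\frac{j(3j+1)}{24}\,t^2+\cdots\Bigr),
\]
together with $t^m=u^m-\frac m2u^{m+1}$ and $t^{m+1}=u^{m+1}$. These give
\begin{align}
\pr(u^{m-1})&=\frac{m-1}{2}\,u^m-\frac{(m-1)(3m+2)}{24}\,u^{m+1},\label{eq:pr1}\\
\pr(u^{m-2})&\equiv\frac{(m-2)(3m-5)}{24}\,u^m\pmod{\Q\,u^{m+1}}.\label{eq:pr2}
\end{align}
Suppose that $d(H)\le j<m$. The eigenvalues of $\Psi^2$ on the ideal $(u^j)\subset\Lambda_m$ are $2^{j+1},\dots,2^m$. By Lemma \ref{lem:weights}, none of them occurs on the free abelian group $Q(H)$. So $\rho^*$ kills this ideal, and by \eqref{eq:natural} we may apply \eqref{eq:integral} to $u^j$.

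If $d(H)\le m-1$ and $3\nmid q$, the second coefficient in \eqref{eq:pr1} forces $m\equiv1\pmod3$. This proves (3). Now suppose that $d(H)\le m-2$. If $3\nmid q$, then \eqref{eq:pr2} also forces $m\equiv2\pmod3$, a contradiction. If $2\nmid q$, the first coefficient in \eqref{eq:pr1} shows that $m$ is odd. The second then gives $8\mid m-1$, while \eqref{eq:pr2} gives $8\mid3m-5$. This is impossible, since $3(m-1)-(3m-5)=2$. This proves (2).
\end{proof}

\section{The nonexistence of sections}\label{sec:main}

\subsection{Direct summands}

\begin{proposition}\label{prop:indec}
Let $k$ be algebraically closed, $m\ge2$ and $P=P_{m+2,m}$. If $q$ is odd or $m\not\equiv1\pmod3$, then $P^{(q)}$ is indecomposable.
\end{proposition}

\begin{proof}
Suppose that $P^{(q)}$ is a sum of bundles of ranks $a$ and $b$, with $1\le a\le b$. Then it is induced from $\GL_a\times\GL_b$, for which $d=b$. Proposition \ref{prop:obstruct}(2) gives $b=m-1$ and $a=1$. The summand of rank one is trivial by Lemma \ref{lem:X}, so $q$ is even by Proposition \ref{prop:hopf}. Proposition \ref{prop:obstruct}(3) then gives $m\equiv1\pmod3$, contrary to the hypothesis.
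\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $r=n-1$, then $\ell=1$, and the inclusion of $V_{n-1}(\A^n)\cong\SL_n$ in $\GL_n$ is a section. Otherwise $m=n-r\ge2$, and a section gives a nowhere vanishing section of $P_{n,m}$. Choose a homomorphism from $k$ to an algebraically closed field, change base, and restrict to $V_2(\A^{m+2})$. The result contradicts Proposition \ref{prop:hopf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The scheme $V_{n-m}(\A^n)$ is smooth over $k$ with geometrically connected fibres. It is therefore connected, and summands of $P_{n,m}$ have constant rank. So a nontrivial decomposition persists after base change to an algebraically closed field and restriction to $V_2(\A^{m+2})$. The same is true of an isomorphism with the dual. Now apply Propositions \ref{prop:indec} and \ref{prop:obstruct}(1) with $q=1$. For $m=2$, the module is self-dual because its determinant is trivial.
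\end{proof}

\subsection{General subgroups}

\begin{lemma}\label{lem:groups}
Let $k$ be algebraically closed and $m\ge2$. Let $H\subsetneq\SL_m$ be a smooth connected subgroup acting irreducibly on $k^m$. Then $H$ is semisimple and $m\ge3$. Moreover, either the representation $k^m$ is self-dual, or the simply connected cover $\tilde H$ satisfies $d(\tilde H)\le m-2$.
\end{lemma}

\begin{proof}
By irreducibility, the unipotent radical of $H$ is trivial and the centre consists of scalars of determinant one. So $H$ is semisimple and nontrivial. Then $3\le\dim H<\dim\SL_m$, which gives $m\ge3$.

The following table lists, for each simple type, the Coxeter number $h$ and the least size $\nu$ of the Weyl orbit of a nonzero weight.
\[
\begin{array}{c|cccccccc}
 & A_s & B_s,\,C_s & D_s\ (s\ge4) & E_6&E_7&E_8&F_4&G_2\\\hline
h & s+1&2s&2s-2&12&18&30&12&6\\
\nu& s+1&2s&2s&27&56&240&24&6
\end{array}
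\]
In any characteristic, a nontrivial irreducible representation has dimension at least $\nu\ge h$. The representation $k^m$ is a tensor product of such representations, one for each simple factor of $\tilde H$. If there are two or more factors, then $m\ge2d(\tilde H)\ge d(\tilde H)+2$.

Suppose then that $\tilde H$ is simple and $k^m$ is not self-dual. The Weyl group does not contain $-1$, so the type is $A_s$ with $s\ge2$, or $D_s$, or $E_6$. In the last two cases, $m\ge\nu\ge h+2$.

In type $A_s$, suppose that $m\le h+1$. Let $\varepsilon_1,\dots,\varepsilon_h$ be the weights of the standard representation of $\tilde H=\SL_h$. A nonzero orbit that is not of the form $\{c\varepsilon_1,\dots,c\varepsilon_h\}$ with $c\in\Z$ has $6$ elements if $h=3$, and at least $\binom h2$ elements if $h\ge4$. Both numbers exceed $h+1$. So the weights of $k^m$ are $c\varepsilon_1,\dots,c\varepsilon_h$ for a single $c\neq 0$, and possibly $0$. As the Lie algebra of $H$ embeds in $\mathfrak{gl}_m$, each root is a difference of two of these weights. No root is proportional to any $\varepsilon_i$, because $h\ge3$. It follows that $c=\pm1$. Then $k^m$ is the standard representation or its dual, and $H=\SL_m$, a contradiction.
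\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A section is a reduction of the torsor $\SL_n\to\SL_n/\SL_m$ to an fppf $H$-torsor. Suppose that one exists. After base change and restriction, we may assume that $k$ is algebraically closed and $n=m+2$. The induced torsor under the component group of $H$ is trivial by Lemma \ref{lem:X}. So we may also assume that $H$ is connected.

We first pass to a smooth subgroup. If $H$ is smooth, put $q=1$ and $H_1=H$. Otherwise the characteristic is positive, and we choose $q$ so that every nilpotent function on $H$ has $q$th power zero. Then $\Fr_q$ maps $H$ into $H_1=\Fr_q(H_{\mathrm{red}})$. In either case, $H_1$ is a proper smooth connected subgroup of $\SL_m$, and $P^{(q)}$ is induced from an $H_1$-torsor $E_1$. By our hypothesis in characteristic $2$, either $q$ is odd or $m\not\equiv1\pmod3$.

A nonzero proper $H_1$-stable subspace of $k^m$ would give a nonzero proper subbundle of $P^{(q)}$. It would be a direct summand since $X$ is affine, contradicting Proposition \ref{prop:indec}. So Lemma \ref{lem:groups} applies to $H_1$, and $m\ge3$. By Proposition \ref{prop:obstruct}(1), the representation $k^m$ is not self-dual. Hence the simply connected cover $\tilde H$ of $H_1$ has $d(\tilde H)\le m-2$.

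The kernel of the central isogeny $\tilde H\to H_1$ is a product $\Gamma\times\Gamma'$, where $\Gamma$ is constant of order invertible in $k$ and $\Gamma'$ is infinitesimal. The obstruction to lifting $E_1$ to $H_2=\tilde H/\Gamma'$ lies in $H^2_{\mathrm{et}}(X,\Gamma)$, which vanishes by Lemma \ref{lem:X}. Choose $q'$ so that the relative Frobenius $\tilde H\to\tilde H^{(q')}$ kills $\Gamma'$, taking $q'=1$ in characteristic zero. By naturality of Frobenius, the composite
\[
H_2\longrightarrow\GL_m\xrightarrow{\ \Fr_{q'}\ }\GL_m
\]
factors through $\tilde H^{(q')}$. Thus $P^{(qq')}$ is induced from a torsor under $\tilde H^{(q')}$. This group is admissible and has $d\le m-2$, which contradicts Proposition \ref{prop:obstruct}(2).
\end{proof}

\begin{remark}
The hypothesis on components is needed even for smooth $H$. In characteristic $2$, the group $\SL_2$ acts transitively by conjugation on the $2\times2$ matrices of trace $1$, taken modulo the addition of scalars. The stabilizer of the class of $\mathrm{diag}(1,0)$ is the normalizer of the diagonal torus. Every vector bundle of rank $2$ on an affine scheme has an endomorphism of trace $1$. So $\SL_n\to\SL_n/\SL_2$ reduces to this normalizer.
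\end{remark}

\appendix

\section{The proof of Theorem \ref{thm:D}}\label{sec:finite}

It suffices to treat $k=\F_p$. In this appendix $r=n-m\ge1$ is arbitrary and $X=V_r(\A^n)$. We write $\Sigma^{a+w,w}$ for the smash product with $S^a\wedge\Gm^{\wedge w}$. Besides the foundations in \cite{Morel}, we use the following results.

\begin{enumerate}
\item[(a)] The set $[X,\cB\SL_m]$ of $\A^1$-homotopy classes is the set of isomorphism classes of $\SL_m$-torsors, naturally in the smooth affine scheme $X$ \cite{AHW}.
\item[(b)] Over a field that is not formally real, the group $[S^i\wedge\Gm^{\wedge w},\A^j\smallsetminus0]$ is torsion for $i\ge1$ and $w>j\ge2$ \cite[Proposition 2.2.4]{AFH}.
\item[(c)] There is an $\A^1$-cofibre sequence $V_{r-1}(\A^{n-1})\to V_r(\A^n)\to\Sigma^{2n-1,n}V_{r-1}(\A^{n-1})_+$. It is due to Peng and R\"ondigs; see \cite[Appendix B]{Gant}.
\end{enumerate}

The absolute Frobenius $F$ is a natural endomorphism of the identity functor on smooth $\F_p$-schemes. It therefore acts on every space, commuting with all maps. Call a $\Z[F]$-module \emph{locally finite} if each element lies in a finite submodule. Since $\Z[F]$ is noetherian, this property is closed under submodules, quotients and extensions. The space $\cB\SL_m$ is $\A^1$-simply connected. Let $\boldsymbol\pi_i$, for $i\ge2$, be its $\A^1$-homotopy sheaves.

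\begin{lemma}\label{lem:locfin}
The reduced Nisnevich cohomology groups $\tilde H^j(X,\boldsymbol\pi_i)$ are locally finite.
\end{lemma}

\begin{proof}
Consider first a sphere $\mathcal S=S^a\wedge\Gm^{\wedge w}$ with $a\ge2$ and $w>m$. Its reduced cohomology with coefficients in $\boldsymbol\pi_i$ is concentrated in degree $a$, where it equals $[S^i\wedge\Gm^{\wedge w},\cB\SL_m]$. This group is torsion by (b) and the $\A^1$-fibre sequences $\SL_{j-1}\to\SL_j\to\A^j\smallsetminus0$ for $2\le j\le m$. Frobenius acts on it through the ring $[\mathcal S,\mathcal S]=\mathrm{GW}(\F_p)$ \cite[Corollary 6.43]{Morel}, whose additive group is finitely generated. So the cohomology of $\mathcal S$ is locally finite.

Now fix $m$ and induct on $r$, proving the statement for all suspensions $\Sigma^{a+w,w}V_r(\A^{m+r})$ at once. For $r=0$ the space is a point. Put $V=V_{r-1}(\A^{n-1})$. The inductive step follows from the long exact sequences associated with the suspensions of (c) and of
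\[
S^{n-1}\wedge\Gm^{\wedge n}\to\Sigma^{2n-1,n}V_+\to\Sigma^{2n-1,n}V,
\]
since $n>m$.
\end{proof}

We claim that each class $\xi\in[X,\cB\SL_m]$ has a finite orbit under $F^*$. Let $\cB_i$ be the $i$th stage of the $\A^1$-Postnikov tower of $\cB\SL_m$, so that $\cB_1=*$. This is a tower of principal fibrations. Thus $H^i(X,\boldsymbol\pi_i)$ acts on $[X,\cB_i]$, naturally in $X$, and the orbits are the nonempty fibres of $[X,\cB_i]\to[X,\cB_{i-1}]$. Since $X$ has finite cohomological dimension, $[X,\cB\SL_m]=[X,\cB_i]$ for large $i$.

Let $\xi_i$ be the image of $\xi$ in $[X,\cB_i]$, and assume that $\xi_{i-1}$ has a finite orbit. After replacing $\xi$ by an iterate, $\xi_{i-1}$ is fixed by a positive power $\phi$ of $F^*$. Then $\phi\xi_i=\xi_i+\alpha$ for some $\alpha\in H^i(X,\boldsymbol\pi_i)$, and
\[
\phi^j\xi_i=\xi_i+(\alpha+\phi\alpha+\dots+\phi^{j-1}\alpha).
\]
By Lemma \ref{lem:locfin}, the right side takes finitely many values. The claim follows by induction.

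Let $E$ be the torsor $\SL_n\to X$. By the claim and (a), there are powers $q<q'$ of $p$ with $(\Fr_q)_*E\cong(\Fr_{q'})_*E$. We finish with the argument of Lange and Stuhler \cite{LS}. Such an isomorphism is a section of the bundle associated with $E$ and the action
\[
g\cdot y=g^{(q)}\,y\,(g^{(q')})^{-1}
\]
of $\SL_m$ on itself. This action is transitive by Lang's theorem. The stabilizer of $1$ is the finite subgroup scheme $H=\Fr_q^{-1}(\SL_m(\F_{q'/q}))$. The associated bundle is therefore $E/H=\SL_n/H$, and it has a section over $X$. This proves Theorem \ref{thm:D}.\qed

\end{document}
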